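\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\covgon}{cov.gon}
\DeclareMathOperator{\conngon}{conn.gon}
\DeclareMathOperator{\Res}{Res}

\title{The connecting gonality of symmetric products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the connecting gonality and the degree of irrationality of the $n$-th symmetric product of any curve of large genus with a primitive pencil of degree $k$. Both are equal to $k^n$. The lower bound comes from a divisibility property of pencils on curves through a very general point. For arbitrary curves of given gonality, we reduce the computation of the degree of irrationality of the $n$-th symmetric product to curves of bounded genus.
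\end{abstract}

\maketitle

Let $C$ be a smooth complex projective curve of genus $g$, and write $C_n$ for the variety of effective divisors of degree $n$ on $C$. The {\it gonality} of $C$ is the least degree of a non-constant map $C\rightarrow \PP^1$. It has several counterparts for an irreducible variety $X$ of higher dimension (\cite{BDELU}). The {\it covering gonality} and the {\it connecting gonality} of $X$ are the least gonality of an irreducible curve through one general point of $X$ and through two general points of $X$, respectively. The {\it degree of irrationality} is the least degree of a dominant rational map $X\dashrightarrow \PP^{\dim X}$. They satisfy
\[
\covgon(X)\leq \conngon(X)\leq \irr(X).
\]

A cover $\pi\colon C\rightarrow B$ of degree $k$ induces a map $\pi_n\colon C_n\rightarrow B_n$ of degree $k^n$. The $n$-th symmetric product of $\PP^1$ is $\PP^n$, so that $\irr(C_n)\leq \gon(C)^n$. The problem of computing the three invariants for $C_n$ goes back to \cite{Bas}. The following is known.
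\begin{itemize}
\item[(i)] For $n\leq 4$ and $g\geq n+4$, one has $\covgon(C_n)=\gon(C)$ (\cite{Bas}, \cite{BP1}).
\item[(ii)] For $2\leq n\leq 4$ and $g\geq n+4$, one has $\conngon(C_n)>\gon(C)$ under mild assumptions on $C$ (\cite{BP2}).
\item[(iii)] In large genus, $\irr(C_2)$ is $4$ for hyperelliptic curves (\cite{Bas}), $9$ for trigonal curves, $8$ for bielliptic curves, and $k^2$ for very general $k$-gonal curves (\cite[Theorem A]{IMZ}).
\item[(iv)] For $2\leq n\leq g$, one has $\irr(C_n)\geq n+1$ (\cite{AP}, \cite[Proposition 6.1]{Bas}).
\end{itemize}
These results leave open the value of the connecting gonality already for $n=2$, and the value of the degree of irrationality for $n\geq 3$.

A cover is {\it primitive} if it is not the composition of two covers of degree at least two. Covers of prime degree are primitive, and so are simply branched covers of $\PP^1$. Our main result determines both invariants, for every $n$, on all curves of large genus with a primitive pencil.

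\begin{thm}
\label{main}
Fix $n\geq 1$ and $k\geq 2$. Let $C$ be a smooth curve of genus $g\geq n(k-1)k^n$ with a primitive cover $\pi\colon C\rightarrow \PP^1$ of degree $k$. Then
\[
\conngon(C_n)=\irr(C_n)=k^n,
\]
and $\pi_n$ is the only rational map $C_n\dashrightarrow \PP^n$ of degree $k^n$, up to birational automorphisms of $\PP^n$. Moreover, for $1\leq m\leq n$, the least degree of irrationality of an $m$-dimensional subvariety through a very general point of $C_n$ is $k^m$.
\end{thm}

The connecting gonality of a variety is at least that of any variety it dominates. Hence every variety dominating $C_n$, of whatever dimension, has degree of irrationality at least $k^n$. This applies for instance to $C_n\times \PP^r$ for all $r$.

Primitivity cannot be dropped. A general double cover $C$ of large genus of a plane quartic has gonality $6$, whereas $\irr(C_2)\leq 24$ (\cite[Example 0.1]{IMZ}). Our second result holds for every curve. It shows that such a drop is always inherited from a curve of bounded genus.

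\begin{thm}
\label{every}
Fix $n\geq 1$, and let $C$ be a smooth curve of gonality $\gamma$. Let $\pi\colon C\rightarrow B$ be the cover such that $\CC(B)$ is generated by the rational functions on $C$ of degree at most $n\gamma^n$. Then $B$ has genus at most $(\gamma-1)(n\gamma^n-1)$, and
\[
\irr(C_n)=(\deg \pi)^n\cdot \irr(B_n).
\]
Every dominant rational map $C_n\dashrightarrow \PP^n$ of minimal degree factors through $\pi_n$.
\end{thm}

Both theorems concern curves whose genus is large compared to the gonality. They do not compute the invariants for a general curve of genus $g$. We also make no claim that the bounds on the genus are optimal; for the degree of irrationality of $C_2$, the bounds in \cite{Bas} and \cite{IMZ} are smaller than ours on the curves treated there.

The proofs rest on the vanishing of traces of holomorphic forms, a method of Mumford (\cite{Mum}) applied to these questions in \cite{LP}, \cite{Bas}, and \cite{BDELU}. The idea of combining it with the Castelnuovo--Severi inequality appears for surfaces in \cite{CM} and \cite{IMZ}. The usual output of the method is the Cayley--Bacharach condition for the canonical bundle. That condition also holds on the curves $C+p_2+\cdots+p_n$, of gonality $k$, so it cannot by itself give the bound $k^n$. We use instead the forms of all degrees $1,\dots,n$, and keep track of the coefficients in the resulting relations.

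In \S\ref{forms} we turn these relations into counting identities along the fibres of a cover. In \S\ref{curves} we add up the identities and obtain a divisibility theorem (Theorem \ref{divisible}), which is more precise than the lower bound in Theorem \ref{main}. In \S\ref{maps} we show that maps of low degree from $C_n$ to $\PP^n$ factor through $\pi_n$. Theorems \ref{main} and \ref{every} are deduced in \S\ref{final}.


\section{Differentials along the fibres of a cover}
\label{forms}

In this section, we derive numerical consequences from the vanishing of traces. Here and in \S\S\ref{curves}--\ref{maps}, let $\pi\colon C\rightarrow B$ be a cover of degree $k$ between smooth irreducible projective curves. Set
\[
\nu(\pi):=\min\left\{\deg h \,:\, h\in \CC(C)\setminus \pi^*\CC(B)\right\},
\]
with $\nu(\pi)=\infty$ if $k=1$.

Let $b\in B$ be a point outside the branch locus. A {\it weight at $b$} is a function $\phi\colon C\rightarrow \CC$ which is supported on $\pi^{-1}(b)$ and whose values add up to zero. For a divisor $D=p_1+\cdots+p_n$, we write $\phi(D):=\phi(p_1)+\cdots+\phi(p_n)$.

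\begin{lem}
\label{interpolation}
Let $P\subset C$ be a set of fewer than $\nu(\pi)$ points. Let $\phi$ be a weight at $b$, and let $x$ be a local coordinate at $b$. There exists $\omega\in H^0(C,K_C)$ such that $\omega(p)=\phi(p)\,\pi^*dx$ for all $p\in P\cap \pi^{-1}(b)$, and $\omega(p)=0$ at the other points of $P$.
\end{lem}

\begin{proof}
Let $s\in H^0(K_C|_P)$ be the prescribed collection of values. By Serre duality, $s$ lifts to $H^0(C,K_C)$ if and only if $\sum_{p\in P}\Res_p(hs)=0$ for all $h\in H^0(C,\mathcal{O}_C(P))$. Such a function has degree less than $\nu(\pi)$, hence $h=\pi^*h_0$ for some $h_0\in \CC(B)$. If $h_0$ is regular at $b$, all the residues vanish. Otherwise, $h_0$ has a simple pole at $b$, and $P$ contains the whole fibre $\pi^{-1}(b)$. The sum of the residues is then $\Res_b(h_0\,dx)\cdot\sum_{p\in \pi^{-1}(b)}\phi(p)=0$.
\end{proof}

Let $\Omega$ be a connected complex manifold, and consider $d$ maps
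\[
D_i=p_{i1}+\cdots+p_{in}\colon \Omega\rightarrow C_n, \qquad i=1,\dots,d,
\]
where the $p_{ij}\colon\Omega\rightarrow C$ are holomorphic. We say that a point $o\in\Omega$ is {\it ordinary} if
\begin{itemize}
\item[(a)] none of the points $\pi(p_{ij}(o))$ lies in the branch locus of $\pi$;
\item[(b)] for each $i$, the map $(p_{i1},\dots,p_{in})\colon \Omega\rightarrow C^n$ is a submersion at $o$;
\item[(c)] any two of the maps $\pi\circ p_{ij}$ which agree at $o$ agree on $\Omega$.
\end{itemize}
If each of the $d$ maps in (b) is a submersion somewhere, then the ordinary points form a dense open subset of $\Omega$.

Fix an ordinary point $o$, and let $\cB\subset B$ be the set of the points $\pi(p_{ij}(o))$. For each $b\in\cB$, choose a local coordinate $x_b$ at $b$, and set
\[
\beta_b:=d(x_b\circ\pi\circ p_{ij})\in T^*_o\Omega,
\]
where $p_{ij}(o)$ lies over $b$. By (c), this covector does not depend on the choice of $(i,j)$. By (a) and (b), the $n$ covectors attached to $p_{i1},\dots,p_{in}$ are linearly independent for each $i$. In particular, $D_i(o)$ has at most one point in each fibre of $\pi$. We denote by $v\lrcorner\,\alpha$ the contraction of a form $\alpha$ with a tangent vector $v$.

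\begin{prop}
\label{identity}
Assume that $nd<\nu(\pi)$. Let $o\in\Omega$ be an ordinary point, and let $v\in T_o\Omega$ satisfy
\begin{eqnarray}
\label{trace}
v\lrcorner\sum_{i=1}^d D_i^*\alpha=0
\end{eqnarray}
for every holomorphic form $\alpha$ of positive degree on $C_n$. Let $S\subset\cB$ be a subset containing a point $b$ with $\beta_b(v)\neq 0$. For any choice of weights $\phi_b$ at the points $b\in S$, we have
\[
\sum_{i=1}^d\,\prod_{b\in S}\phi_b(D_i(o))=0.
\]
\end{prop}

\begin{proof}
We may assume that some $D_i(o)$ meets all the fibres over $S$, since otherwise each product vanishes. The covectors $\beta_b$ for $b\in S$ are then linearly independent. One of them is non-zero on $v$, hence $v\lrcorner\bigwedge_{b\in S}\beta_b\neq 0$.

Let $P$ be the set of the points $p_{ij}(o)$, so that $|P|\leq nd<\nu(\pi)$. For $b\in S$, let $\omega_b$ be the differential given by Lemma \ref{interpolation} for $P$, $\phi_b$, and $x_b$. Let $\overline{\omega}_b$ be the holomorphic one-form on $C_n$ whose pull-back to $C^n$ is the sum of the pull-backs of $\omega_b$ from the $n$ factors. At the point $o$, we have
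\[
D_i^*\,\overline{\omega}_b=\sum_{j=1}^n p_{ij}^*\,\omega_b=\phi_b(D_i(o))\cdot\beta_b.
\]
For $\alpha=\bigwedge_{b\in S}\overline{\omega}_b$, equation (\ref{trace}) thus reads
\[
\left(\sum_{i=1}^d\,\prod_{b\in S}\phi_b(D_i(o))\right)\cdot\left(v\lrcorner\bigwedge_{b\in S}\beta_b\right)=0,
\]
and the first factor must vanish.
\end{proof}


\section{Curves through a very general point}
\label{curves}

In this section, we study pencils of low degree on the curves which sweep out $C_n$. Let $E$ be a smooth irreducible projective curve with a morphism $u\colon E\rightarrow C_n$. The {\it fixed part} of $u$ is the largest divisor on $C$ contained in $u(e)$ for all $e\in E$. We say that $u$ has {\it $m$ moving points} if its fixed part has degree $n-m$.

\begin{thm}
\label{divisible}
There is a countable union $\cN$ of proper closed subvarieties of $C_n$ with the following property. Let $u\colon E\rightarrow C_n$ have $m$ moving points, and assume that $u(E)\not\subset\cN$. If $f\colon E\rightarrow\PP^1$ is a cover of degree $d$ with $nd<\nu(\pi)$, then $k^m$ divides $d$.
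\end{thm}

\begin{ex}
The fibres of $f$ need not be unions of fibres of $\pi_n$, even for $m=n$ and $d=k^n$. Take $B=\PP^1$ and $n=2$, and let $h\colon C\rightarrow\PP^1$ be a map which does not factor through $\pi$. After composing $h$ with a general automorphism of $\PP^1$, the curve $E=\{(p,q):\pi(p)=h(q)\}$ is smooth and irreducible, and the images of these curves sweep out $C_2$. The function $f=\pi(q)$ has degree $k^2$ on $E$, and $\pi_2$ is not constant on its general fibre.
\end{ex}

\begin{proof}[Proof of Theorem \ref{divisible}]
The triples $(E,u,f)$ fit into countably many algebraic families
\[
C_n\stackrel{u}{\longleftarrow}\cE\stackrel{f}{\longrightarrow}\PP^1\times T,
\]
where $\cE\rightarrow T$ is smooth and projective with connected fibres $E_\tau$, and $f$ is a finite morphism over $T$. The degree of the fixed part is upper semicontinuous on $T$. Indeed, the pairs $(\tau,G)$ such that $u(E_\tau)\subset G+C_{n-j}$ form a closed subset of $T\times C_j$. After stratifying, we may therefore assume that each $T$ is smooth and irreducible, and that $d$ and $m$ are constant on it. Let $\cN$ be the union of the closures of the images $u(\cE)$, taken over the families for which $u$ is not dominant. It remains to prove that $k^m$ divides $d$ for a family with $u$ dominant and $nd<\nu(\pi)$.

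Choose a small polydisc $\Omega\subset\PP^1\times T$ over which $f$ is a trivial covering, and let $t$ be its coordinate along $\PP^1$. Composing the $d$ local sections of $f$ with $u$, we obtain maps $D_1,\dots,D_d\colon\Omega\rightarrow C_n$. Since $\cE$ is irreducible and $u$ is dominant, each $D_i$ is generically a submersion. After replacing $\Omega$ with a smaller polydisc, we can write $D_i=p_{i1}+\cdots+p_{in}$ as in \S\ref{forms}. We can also assume that all points of $\Omega$ are ordinary, and that each derivative $\partial p_{ij}/\partial t$ vanishes either everywhere or nowhere. For fixed $\tau$ and $i$, the fixed part of $u|_{E_\tau}$ is the sum of those points $p_{ij}(t,\tau)$ which do not depend on $t$. Hence, for each $i$, exactly $m$ of the derivatives $\partial p_{ij}/\partial t$ are non-zero.

Let $\alpha$ be a holomorphic $s$-form on $C_n$, with $s\geq 1$. The trace of $u^*\alpha$ under $f$ is a holomorphic $s$-form on $\PP^1\times T$, equal to $\sum_i D_i^*\alpha$ on $\Omega$. Its component in $K_{\PP^1}\boxtimes\Omega_T^{s-1}$ is zero, because $K_{\PP^1}$ has no sections. Thus (\ref{trace}) holds for $v=\partial/\partial t$ at any point $o\in\Omega$.

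Fix such a point, and let $\cB'\subset\cB$ be the set of the points $b$ with $\beta_b(v)\neq 0$. Each divisor $D_i(o)$ meets exactly $m$ of the fibres over $\cB'$. For every $b\in\cB'$, pick a point $q_b\in\pi^{-1}(b)$. Let $\phi_b$ be the weight equal to $k-1$ at $q_b$ and to $-1$ at the other points of the fibre. Proposition \ref{identity} applies to all non-empty subsets $S\subset\cB'$, and gives
\begin{eqnarray}
\label{count}
\sum_{i=1}^d\,\prod_{b\in\cB'}\bigl(1+\phi_b(D_i(o))\bigr)
=\sum_{S\subset\cB'}\,\sum_{i=1}^d\,\prod_{b\in S}\phi_b(D_i(o))=d.
\end{eqnarray}
The factor $1+\phi_b(D_i(o))$ equals $1$ if $D_i(o)$ misses the fibre over $b$. It equals $k$ if $D_i(o)$ contains $q_b$, and it equals $0$ if $D_i(o)$ contains another point of that fibre. So each of the $d$ products on the left of (\ref{count}) is either $k^m$ or $0$, and $k^m$ divides $d$.
\end{proof}


\section{Maps of low degree to projective space}
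\label{maps}

The phenomenon in the above example does not occur for maps defined on the whole of $C_n$. In this section, we prove the following factorization result. The analysis of the equivalence relation shared by $F$ and $\pi_n$ extends the one carried out for $n=2$ in \cite[\S\S 1--2]{IMZ}.

\begin{thm}
\label{factor}
Let $F\colon C_n\dashrightarrow\PP^n$ be a dominant rational map of degree $d$. If $nd<\nu(\pi)$, then $F$ factors through $\pi_n\colon C_n\rightarrow B_n$.
\end{thm}

\begin{proof}
For $n=1$ this is the definition of $\nu(\pi)$, so let $n\geq 2$. Suppose that $\pi$ is the composition of a cover $C\rightarrow C'$ of degree $a$ with a cover $\pi'\colon C'\rightarrow B$, and that $F$ factors through $C'_n$. The induced map on $C'_n$ has degree $d/a^n$, while $\nu(\pi')\geq\nu(\pi)/a$. Thus the hypothesis is inherited by $C'$. We may then assume that there is no such factorization with $a>1$, and we have to show that $k=1$. Suppose that $k\geq 2$.

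Regard $F$ as a symmetric rational map on $C^n$. Consider the irreducible components $Z$ of $C\times_B C$ such that
\begin{eqnarray}
\label{one}
F(p,p_2,\dots,p_n)=F(q,p_2,\dots,p_n)
\end{eqnarray}
for general $(p,q)\in Z$ and general $p_2,\dots,p_n$. Their union induces a monodromy-invariant equivalence relation on the general fibre of $\pi$, and hence defines an intermediate cover $C\rightarrow C'\rightarrow B$. By symmetry, $F$ is constant on the general fibres of $C^n\rightarrow (C')^n$, so it factors through $C'_n$. Therefore the diagonal is the only component satisfying (\ref{one}).

Let $N$ be the group of automorphisms of $C$ over $B$, and set
\[
H:=\{h\in N^n \,:\, F\circ h=F\}.
\]
This subgroup is stable under permutations of the coordinates. By the previous paragraph, it contains no element with exactly one non-trivial coordinate.

\vskip4pt

\noindent{\it Step 1: a relation for $H$.}
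Let $p=(p_1,\dots,p_n)\in C^n$ be general, and set $b_j:=\pi(p_j)$. We claim that the points $q\in\prod_j\pi^{-1}(b_j)$ with $F(q)=F(p)$ form the orbit $H\cdot p$. Given such a point $q$, let $Z_j$ be the component of $C\times_B C$ containing $(p_j,q_j)$. The variety $Z_1\times\cdots\times Z_n$ is irreducible, and both of its projections to $C^n$ are finite and surjective. Since $p$ is general, the equality $F(p)=F(q)$ holds identically on it. If the first projection $Z_j\rightarrow C$ had degree at least two, we could change $q_j$ alone without changing $F(q)$. This would give a non-diagonal component satisfying (\ref{one}). So each $Z_j$ is the graph of an element of $N$, and the claim follows.

Let $D_1,\dots,D_d$ be the local inverses of $F\colon C_n\dashrightarrow \PP^n$ on a small neighbourhood $\Omega$ of $o:=F(p)$, with $D_1(o)=p_1+\cdots+p_n$. After moving $p$ slightly, we can assume that $o$ is ordinary. Since $\PP^n$ has no holomorphic forms of positive degree, the traces $\sum_i D_i^*\alpha$ vanish. Hence Proposition \ref{identity} applies to every non-empty subset of $\cB$. For $S=\{b_1,\dots,b_n\}$, it gives
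\begin{eqnarray}
\label{top}
\sum_{h\in H}\,\prod_{j=1}^n\phi_j(h_jp_j)=0
\end{eqnarray}
for all weights $\phi_j$ at $b_j$. Here we use that $N$ acts freely on each fibre $\pi^{-1}(b_j)$.

\vskip4pt

\noindent{\it Step 2: reduction to $k=2$ and $n$ odd.}
Suppose that some $h\in H$ has two different coordinates, say $h_1\neq h_2$. Multiplying $h$ by the inverse of $(h_2,h_1,h_3,\dots,h_n)$, we find an element $(a,a^{-1},1,\dots,1)\in H$ with $a\neq 1$. Let $A\subset N$ be the cyclic group generated by $a$. By symmetry, $H$ contains all elements of $A^n$ whose coordinates have product $1$. It contains no other element of $A^n$, as otherwise it would contain one with a single non-trivial coordinate. Let $\chi$ be a non-trivial character of $A$. Define weights by $\phi_j(cp_j):=\chi(c)$ for $c\in A$, and $\phi_j:=0$ outside $A\cdot p_j$. The left-hand side of (\ref{top}) is then $|A|^{n-1}$, a contradiction.

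Thus $H$ lies in the diagonal copy of $N$. Choose points $q_j\neq p_j$ in $\pi^{-1}(b_j)$, and let $\phi_j$ be the weight equal to $1$ at $p_j$, to $-1$ at $q_j$, and to $0$ elsewhere. A non-trivial element of $H$ moves every $p_j$. Hence the left-hand side of (\ref{top}) is $1+(-1)^n$ if $(q_1,\dots,q_n)\in H\cdot p$, and is $1$ otherwise. It follows that $n$ is odd, and that all $(k-1)^n$ choices of $(q_1,\dots,q_n)$ lie in $H\cdot p$. Since $|H|\leq k$, this forces $k=2$ and
\begin{eqnarray}
\label{H}
H=\{(1,\dots,1),(\iota,\dots,\iota)\},
\end{eqnarray}
where $\iota$ is the involution of $C$ over $B$.

\vskip4pt

\noindent{\it Step 3: the remaining case.}
Apply Proposition \ref{identity} to $S=\{b_1,\dots,b_{n-1}\}$, with the weights $\phi_j$ just defined. The divisor $D_1(o)$ contributes $1$ to the sum, so some $D_i(o)$ contributes $-1$. Use $D_1$ to identify $\Omega$ with a neighbourhood of $p$ in $C^{n-1}\times C$, with coordinates $(y,z)$. We may take this neighbourhood to be a polydisc. By condition (c), we have
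\[
D_i=\epsilon_1y_1+\cdots+\epsilon_{n-1}y_{n-1}+q(y,z),
\]
where $q$ is holomorphic, $\epsilon_j\in\{1,\iota\}$, and $\epsilon_j=\iota$ for an odd number of indices. As $n-1$ is even, the $\epsilon_j$ are not all equal; say $\epsilon_1\neq\epsilon_2$. Writing $\epsilon y=(\epsilon_1y_1,\dots,\epsilon_{n-1}y_{n-1})$, we have
\begin{eqnarray}
\label{q}
F(y,z)=F(\epsilon y,q(y,z)).
\end{eqnarray}

We claim that $q$ does not depend on $y$. For general $y$, equation (\ref{q}) shows that the curves $\{y\}\times C$ and $\{\epsilon y\}\times C$ have the same image under $F$. Let $Y$ be the normalization of this image, and let $\psi,\psi'\colon C\rightarrow Y$ be the two induced covers, so that $\psi(z)=\psi'(q(y,z))$. The map $\psi$ has degree at most $d$. It does not factor through $\pi$, because $(1,\dots,1,\iota)\notin H$. The function field of a curve of genus at most one is generated by functions of degree at most two. Since $2d<\nu(\pi)$, we conclude that $Y$ has genus at least two.

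By the theorem of de Franchis and Severi, up to isomorphism there are finitely many triples $(Y,\psi,\psi')$ consisting of a curve of genus at least two and two covers from $C$. Hence all the points $(z,q(y,z))$ lie on a fixed finite union of curves $C\times_Y C$. For given $z$, the point $q(y,z)$ then takes finitely many values, and the claim follows by continuity.

We can now write $q=q(z)$, a non-constant map by (\ref{q}). For fixed $z$, both sides of (\ref{q}) are rational in $y$, so the equality holds for general $y\in C^{n-1}$. Interchanging $y_1$ and $y_2$, and using the symmetry of $F$, we obtain
\[
F(\epsilon_1y_1,\epsilon_2y_2,\dots,q(z))=F(y,z)=F(\epsilon_2y_1,\epsilon_1y_2,\dots,q(z)),
\]
where the omitted entries are the same on both sides. Therefore $(\iota,\iota,1,\dots,1)\in H$. Since $n\geq 3$, this contradicts (\ref{H}).
\end{proof}


\section{Symmetric products of curves of fixed gonality}
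\label{final}

It remains to estimate $\nu(\pi)$. We use the Castelnuovo--Severi inequality (\cite[Chapter VIII, Exercise C-1]{ACGH}) in the following form. If $Y'\rightarrow Y$ is a cover of degree $a$, and $\CC(Y')$ is generated over $\CC(Y)$ by a function of degree at most $e$, then
\begin{eqnarray}
\label{CS}
g(Y')\leq a\cdot g(Y)+(a-1)(e-1).
\end{eqnarray}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\pi$ is primitive, any function which is not pulled back from $\PP^1$ generates $\CC(C)$ over $\CC(\PP^1)$. By (\ref{CS}), we have $g\leq (k-1)(\nu(\pi)-1)$, hence $\nu(\pi)>nk^n$. Thus Theorems \ref{divisible} and \ref{factor} apply in all degrees $d\leq k^n$.

Let $D\in C_n\setminus\cN$, and let $D'\in C_n$ have support disjoint from $D$. The normalization of an irreducible curve through $D$ and $D'$ has $n$ moving points. By Theorem \ref{divisible}, its gonality is at least $k^n$. Such pairs $(D,D')$ are Zariski dense in $C_n\times C_n$, so
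\[
k^n\leq\conngon(C_n)\leq\irr(C_n)\leq\deg\pi_n=k^n.
\]
By Theorem \ref{factor}, a map $C_n\dashrightarrow\PP^n$ of degree $k^n$ is the composition of $\pi_n$ with a map of degree one.

For the last assertion, the subvarieties $G+C_m$ with $G\in C_{n-m}$ cover $C_n$, and have degree of irrationality at most $k^m$. Conversely, enlarge $\cN$ so that it contains the non-reduced divisors. Let $W\not\subset\cN$ be an irreducible subvariety of dimension $m$, and suppose that there is a dominant map $F\colon W\dashrightarrow\PP^m$ of degree less than $k^m$. Choose a smooth point $D=p_1+\cdots+p_n$ of $W$, outside $\cN$, at which $F$ is \'etale. The $m$-dimensional subspace $T_DW\subset\bigoplus_j T_{p_j}C$ contains a vector $w$ with at least $m$ non-zero coordinates. Consider the line through $F(D)$ in the direction $dF(w)$, and let $E$ be the normalization of the component of its preimage passing through $D$. Then $E$ has at least $m$ moving points, and covers the line with degree less than $k^m$. This contradicts Theorem \ref{divisible}.
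\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
Set $e:=n\gamma^n$. By construction, $\nu(\pi)>e\geq n\cdot\irr(C_n)$. Theorem \ref{factor} shows that a map $C_n\dashrightarrow\PP^n$ of minimal degree factors through $\pi_n$. Hence $\irr(C_n)\geq(\deg\pi)^n\cdot\irr(B_n)$, and the opposite inequality is clear.

The field $\CC(B)$ is obtained from the field generated by a function of degree $\gamma$ on $C$ by adjoining, one at a time, functions of degree at most $e$. By (\ref{CS}), a step $Y'\rightarrow Y$ of degree $a$ in this tower satisfies
\[
g(Y')+e-1\leq a\,(g(Y)+e-1).
\]
The tower starts from $\PP^1$, and the product of its degrees is at most $\gamma$. It follows that $g(B)\leq(\gamma-1)(e-1)$.
\end{proof}

\begin{rem}
Let $\pi\colon C\rightarrow B$ be a primitive cover of degree $k\geq 2$ of a curve of genus $h$. If $g\geq kh+n(k-1)k^n\irr(B_n)$, then (\ref{CS}) and Theorem \ref{factor} give $\irr(C_n)=k^n\irr(B_n)$. When $B$ is elliptic, $B_n$ is a projective bundle over $B$, and we find $\irr(C_n)=2k^n$. For $k=n=2$, this is the value obtained for bielliptic curves in \cite{IMZ}.
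\end{rem}

\end{document}
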